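# Exact Thresholds for Stable Asymmetric Patterns of Compartmental Reaction Kinetics Coupled by Two Bulk Diffusing Species

Claude

*Autonomous unpublished manuscript*

## Abstract

Turing's mechanism for two reacting species needs an inhibitor that diffuses much faster than the activator. Pelz and Ward found numerically that this requirement can be traded for a large ratio $\rho$ of binding rates when the reactions are confined to compartments that communicate through a 1-D bulk medium. We prove exact results for their model. For arbitrary kinetics we derive explicit effective diffusivities and a symmetry-breaking criterion in terms of them. For two compartments with Gierer-Meinhardt kinetics we find every steady-state in closed form and prove, with no small parameter, a necessary and sufficient condition for a stable asymmetric pattern. This result covers all binding rates when the two species share their bulk parameters and the domain is no longer than a compartment. It covers unequal bulk parameters under two explicit time-scale conditions. For $n$ weakly binding Gierer-Meinhardt compartments on a ring, or on any network, we determine all positive steady-states and their stability. With common bulk parameters there is only one if $\rho<4$. If $\rho>4$ there are $3^n-2^n$, of which exactly $2^n-1$ are stable.

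## 1 Introduction

Turing [1] discovered that diffusion can destabilize a uniform chemical equilibrium. With two species, this happens only if the inhibitor is sufficiently more mobile than the activator. That condition is hard to meet for signaling molecules of similar size, and it has motivated a long search for other routes to pattern formation.

One route separates reaction from transport in space (cf. [2], [3], [4]). When active compartments are coupled by a single bulk species, the emphasis has been on oscillations (cf. [5], [6]). Pelz and Ward [7] introduced a 1-D compartmental-reaction diffusion system with two bulk species. They found stable asymmetric steady-states at equal diffusivities once the binding rate ratio $\rho=\beta_v/\beta_u$ is large enough, and they extended the study to 2-D in [8]. In [7] the thresholds were computed numerically for three choices of kinetics, and the stability of asymmetric states was supported by simulations with two or three compartments. The problems left open there include an effective diffusivity ratio, a stability theory for asymmetric states, and the direction of the pitchfork bifurcation. More recently, Pelz [9] has analyzed local bifurcations rigorously for a related model with one species. Turing instabilities with a fast activator have also been found numerically in a mean-field tissue model [10].

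Our aim is to address these three problems, and to treat any number of compartments. The main result concerns Gierer-Meinhardt (GM) kinetics [11] in two compartments. All the transport parameters enter the bifurcation structure through two explicit numbers, $P>1$ for the activator and $Q>1$ for the inhibitor. Under either hypothesis of Theorem 2.4, a stable asymmetric steady-state exists **if and only if**

$$
P\le \tfrac32\ \text{ and }\ Q>(2P-1)^2,\qquad\text{or}\qquad \tfrac32<P<2\ \text{ and }\ Q>\frac{2}{2-P}.
$$

The main difficulty is to exclude oscillatory instabilities along the entire asymmetric branch. There the eigenvalue problem is transcendental and does not split into in-phase and anti-phase modes. Such instabilities do occur in long domains, so some hypothesis is needed.

Our results for many compartments use continuation from a weakly coupled limit, as in MacKay and Sepulchre [12]. They are closest to the asymptotic study by Kolokolnikov, Wei and Xie [13] of the GM equations on a cycle graph, with direct coupling between neighboring nodes. They found that mesa patterns at weak diffusion require a diffusivity ratio above $4$. Here the same constant appears as a threshold for the binding rate ratio, in a model with bulk memory and long-range coupling.

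In §2 we treat two compartments, first with general kinetics and then with GM kinetics. In §3 we turn to rings and networks, and in §4 we list some remaining problems. The properties of the bulk exchange and the main stability estimate are derived in Appendices A and B.

## 2 Two Compartments Coupled Through the Bulk

Following [7], we place compartments at $x_1=0$ and $x_2=L$ and consider

$$
\begin{aligned}
&\text{bulk:}&&\partial_tu=D_u\partial_{xx}u-\sigma_uu,\qquad \partial_tv=D_v\partial_{xx}v-\sigma_vv,\\
&\text{fluxes:}&&D_u\partial u(x_j)=\beta_u\,(u(x_j)-\mu_j),\qquad D_v\partial v(x_j)=\beta_v\,(v(x_j)-\eta_j),\\
&\text{compartments:}&&\dot\mu_j=f(\mu_j,\eta_j)+D_u\partial u(x_j),\qquad \dot\eta_j=g(\mu_j,\eta_j)+D_v\partial v(x_j).
\end{aligned}\tag{2.1}
$$

Here $\partial$ is the derivative pointing into the bulk, all parameters are positive, and $f,g$ are smooth. The unit of length is the size of a compartment. We say that the species have *common bulk parameters* if $D_u=D_v$ and $\sigma_u=\sigma_v$.

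### 2.1 Steady-states and the linear stability problem

Consider either species, and omit its subscript. Let $G_{ij}(\lambda)$ be the value at $x_i$ of the no-flux Green function of $\lambda+\sigma-D\partial_{xx}$ with source at $x_j$. Compartment values $\xi e^{\lambda t}$ release fluxes $Je^{\lambda t}$ with $J=\beta(\xi-GJ)$. Thus $J=K(\lambda)\xi$, where we define

$$
K(\lambda):=\left(\beta^{-1}I+G(\lambda)\right)^{-1},\qquad \Phi(\lambda):=\lambda I+K(\lambda).\tag{2.2}
$$

The steady-states of (2.1) are therefore the solutions of

$$
f(\mu_j,\eta_j)=(K_u(0)\mu)_j,\qquad g(\mu_j,\eta_j)=(K_v(0)\eta)_j.\tag{2.3}
$$

At any steady-state, symmetric or not, the eigenvalues with $\operatorname{Re}\lambda\ge0$ are the roots of $\det\mathcal M(\lambda)$, where

$$
\mathcal M(\lambda):=\begin{pmatrix}\Phi_u(\lambda)-\operatorname{diag}f_\mu&-\operatorname{diag}f_\eta\\-\operatorname{diag}g_\mu&\Phi_v(\lambda)-\operatorname{diag}g_\eta\end{pmatrix}.\tag{2.4}
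$$

We call the state *stable* if there is no such root. Its *index* is the number of roots in $\operatorname{Re}\lambda>0$, with multiplicity. The transport operator in (2.1) is self-adjoint with compact resolvent, and the nonlinearity acts only on the compartment variables. By the principle of linearized stability [14, §5.1], a stable state is locally exponentially attracting, and a state of positive index is nonlinearly unstable.

All the exchange matrices have the eigenvectors $(1,\pm1)^T$, and we label their eigenvalues by $\pm$. With $\omega:=\sqrt{\sigma/D}$, the eigenvalues of $G(0)$, $K_u(0)$ and $K_v(0)$ are

$$
G_+=\frac{\coth(\omega L/2)}{D\omega},\quad G_-=\frac{\tanh(\omega L/2)}{D\omega},\quad p_\pm=\frac{1}{\beta_u^{-1}+G_{u,\pm}},\quad q_\pm=\frac{1}{\beta_v^{-1}+G_{v,\pm}}.\tag{2.5}
$$

To describe the memory of the bulk, we write $K(\lambda)=K(0)+\lambda E(\lambda)$ and denote the eigenvalues of $E$ by $\epsilon_\pm(\lambda)$. The following facts are proved in Appendix A.

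**Lemma 2.1.** *For either species and $\operatorname{Re}\lambda\ge0$:*

*(i) There are finite positive measures $\tilde m_\pm$ and probability measures $m_\pm$ on $(0,\infty)$ with*
$$
\epsilon_\pm(\lambda)=\int\frac{d\tilde m_\pm(s)}{1+\lambda s},\qquad \frac{\Phi_\pm(0)}{\Phi_\pm(\lambda)}=\int\frac{dm_\pm(s)}{1+\lambda s}.
$$

*(ii) If $c_1\ge c_2\ge0$, then $|c_1\epsilon_+(\lambda)-c_2\epsilon_-(\lambda)|\le c_1\epsilon_+(0)-c_2\epsilon_-(0)$. Also $|\Phi_-(\lambda)-\Phi_+(\lambda)|\le\Phi_-(0)-\Phi_+(0)$.*

*(iii) We have*
$$
\epsilon_+(0)=(\Phi_+(0)G_+)^2\left[\frac{L}{4\cosh^2(\omega L/2)}+\frac{\tanh(\omega L/2)}{2\omega}\right]\le\frac L2(\Phi_+(0)G_+)^2\le\frac L2 .
$$

*(iv) $|K_{ij}(\lambda)-\beta\delta_{ij}|\le\beta^2G_{ij}(0)$, and $\Phi(\lambda)^{-1}$ is bounded.*

We write $\epsilon_u$ and $\epsilon_v$ for the explicit constants in (iii). To count roots we use a standard consequence of the argument principle.

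**Lemma 2.2.** *Let $F$ be analytic on $\operatorname{Re}\lambda\ge0$ and real on the real axis. Suppose that $F\sim\lambda^m$ at infinity, with $m=1$ or $2$, and that $\operatorname{Im}F(i\theta)>0$ for $\theta>0$. Then in $\operatorname{Re}\lambda\ge0$ the function $F$ has no zero if $F(0)>0$, one simple positive zero if $F(0)<0$, and no zero other than the origin if $F(0)=0$.*

*Proof.* If $F(0)\ne0$, the number of zeros is $m/2-[\arg F]/\pi$, where $[\arg F]$ is the increase of the argument along the positive imaginary axis. This increase is $m\pi/2$ if $F(0)>0$, and $m\pi/2-\pi$ if $F(0)<0$. If $F(0)=0$, apply Hurwitz's theorem to $F+\delta$ as $\delta\downarrow0$. ∎

### 2.2 Symmetry-breaking and the effective diffusivities

We define the *effective diffusivities* $d_u:=p_--p_+$ and $d_v:=q_--q_+$. By (2.5), for either species,

$$
\frac1d=\frac{\cosh(\omega L)}{\beta}+\frac{\sinh(\omega L)}{2}\left(\frac1{D\omega}+\frac{D\omega}{\beta^2}\right).\tag{2.6}
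$$

As $\sigma\to0$ this becomes $1/d=1/\beta+L/(2D)$, so the membrane and the bulk act as resistances in series. For $\{i,j\}=\{1,2\}$, (2.3) reads

$$
f(\mu_j,\eta_j)-p_+\mu_j+\tfrac{d_u}{2}(\mu_i-\mu_j)=0,\qquad g(\mu_j,\eta_j)-q_+\eta_j+\tfrac{d_v}{2}(\eta_i-\eta_j)=0.\tag{2.7}
$$

For arbitrary kinetics, the steady-state problem is thus exactly that of Turing's two-cell model with diffusivity ratio $d_v/d_u$.

At a symmetric steady-state, put $A:=f_\mu-p_+$, $B:=q_+-g_\eta$ and $C:=-f_\eta g_\mu$.

**Theorem 2.3.** *Suppose that $B>(1+\epsilon_v)\max(A,0)$. Then all eigenvalues of the symmetric state in $\operatorname{Re}\lambda\ge0$ are real, and the state is stable if and only if*
$$
C>AB\qquad\text{and}\qquad C>(A-d_u)(B+d_v).
$$
*If $A>0$ and $C>AB$, the index is one when*
$$
d_u<A\qquad\text{and}\qquad\frac{d_v}{d_u}>\frac{C-AB+Bd_u}{d_u(A-d_u)},\tag{2.8}
$$
*and it is zero otherwise.*

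*Proof.* We have $\det\mathcal M=\chi_+\chi_-$, with $\chi_\pm=(\Phi_{u,\pm}-f_\mu)(\Phi_{v,\pm}-g_\eta)+C$. At $\lambda=i\theta$ with $\theta>0$, Lemma 2.1 gives
$$
\operatorname{Re}\Phi_{u,\pm}\ge p_+,\quad \operatorname{Re}\Phi_{v,\pm}\ge q_+,\quad \operatorname{Im}\Phi_{u,\pm}\ge\theta,\quad 0<\operatorname{Im}\Phi_{v,\pm}\le(1+\epsilon_v)\theta .
$$
Hence $\operatorname{Im}\chi_\pm(i\theta)\ge\theta\,[B-(1+\epsilon_v)\max(A,0)]>0$. Now apply Lemma 2.2, with $\chi_+(0)=C-AB$ and $\chi_-(0)=C-(A-d_u)(B+d_v)$. ∎

The minimum of the threshold in (2.8) over $d_u$ is the classical Turing ratio $\delta_T=(\sqrt C+\sqrt{C-AB})^2/A^2$. As $L\to0$ we have $p_+,q_+,\epsilon_v\to0$ and $(d_u,d_v)\to(\beta_u,\beta_v)$. So take any kinetics with an equilibrium at which $0<f_\mu<-g_\eta$ and the Jacobian determinant is positive. For any bulk parameters, and any $\rho$ above the Turing ratio of that equilibrium, symmetry is broken for a suitable $\beta_u$ and all small $L$.

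The proof also shows that $\chi_-'(0)>0$. At the threshold in (2.8), the only root in $\operatorname{Re}\lambda\ge0$ is therefore a simple root at zero. Since $\det\mathcal M(\lambda)\to+\infty$ as $\lambda\to+\infty$, continuity of the roots implies that a nearby steady-state is stable exactly when $\det\mathcal M(0)>0$. This is the Jacobian determinant of (2.7). Under the hypothesis of Theorem 2.3, the algebraic system (2.7) thus decides both the direction of the pitchfork and the stability of the emerging branch.

### 2.3 Compartments with Gierer-Meinhardt kinetics

As in [7], we now take $f=\mu^2/\eta$ and $g=\mu^2$, and we consider positive steady-states. Define

$$
P:=\frac{p_-}{p_+}=\frac{1+\beta_uG_{u,+}}{1+\beta_uG_{u,-}}>1,\qquad Q:=\frac{q_-}{q_+}=\frac{1+\beta_vG_{v,+}}{1+\beta_vG_{v,-}}>1.\tag{2.9}
$$

Below, a vector written with double signs takes the upper signs in compartment 1 and the lower signs in compartment 2.

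#### 2.3.1 Coupled system equilibria

Write $\mu=\bar\mu(1\pm a)$, with $0\le a<1$ after a reflection, and put $y:=1+a^2$. The second equation in (2.3) gives $\eta=\bar\mu^2(y\pm2a/Q)/q_+$. The first then becomes
$$
y\pm2a=\frac{\bar\mu p_+}{q_+}(1\pm Pa)\left(y\pm\frac{2a}{Q}\right).
$$
For $a=0$ we obtain the symmetric state $\mu_e=q_+/p_+$, $\eta_e=q_+/p_+^2$. For $a>0$, the parts that are odd and even in the sign give

$$
\bar\mu=\frac{q_+}{p_+}\,\frac{2Q}{PQy+2},\qquad \Pi(y):=PQy^2-2(Q+2P-1)y+4P=0.\tag{2.10}
$$

Pairs of asymmetric states therefore correspond to those roots

$$
y_\pm=\frac{Q+2P-1\pm\sqrt{(Q-1)(Q-Q_f)}}{PQ},\qquad Q_f:=(2P-1)^2,\tag{2.11}
$$

that lie in $(1,2)$. When $y_+>y_-$, we call the corresponding states *outer* and *inner*. Put $Q_p:=2/(2-P)$ for $P<2$, and $Q_p:=\infty$ otherwise.

We have $\Pi(2)=4(P-1)(Q-1)>0$ and $\Pi(1)=2-(2-P)Q$, and the vertex of $\Pi$ lies below $2$. If $Q>Q_p$, then only $y_+$ lies in $(1,2)$. If $Q\le Q_p$, a root lies in $(1,2)$ exactly when $Q\ge Q_f$ and the vertex exceeds $1$, that is, when $Q_f\le Q<(2P-1)/(P-1)$. This forces $P<3/2$, and for $P<3/2$ we have $Q_f<Q_p<(2P-1)/(P-1)$. We conclude the following.

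- The outer states exist if and only if $Q>Q_*$, where $Q_*:=Q_f$ for $P\le3/2$ and $Q_*:=Q_p$ for $P>3/2$.
- The inner states exist if and only if $P<3/2$ and $Q_f<Q<Q_p$.
- The only other asymmetric states are the fold states, at $Q=Q_f$ with $P<3/2$.

The pitchfork at $Q=Q_p$ is thus subcritical for $P<3/2$ and supercritical for $3/2\le P<2$.

#### 2.3.2 Linear stability of the asymmetric branches

Let $T:=(1+\epsilon_v)p_+/q_+$. This is the mean response time of the inhibitor in units of $1/p_+$.

**Theorem 2.4.** *Assume one of the following:*

*(H1) the bulk parameters are common and $L\le1$;*

*(H2) $T\le2/3$ and $\epsilon_u\le1/8$.*

*Then the outer states are stable, the inner states have index one, and the fold states have a zero eigenvalue. No asymmetric state has a non-real eigenvalue in $\operatorname{Re}\lambda\ge0$. In particular, a stable asymmetric steady-state exists if and only if $Q>Q_*$, and it is unique up to reflection.*

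*Whenever an asymmetric state exists, the symmetric state is stable for $Q<Q_p$ and has index one for $Q>Q_p$.*

*Proof.* **Step 1: parametrization.** At an asymmetric state, put $r_j:=\mu_j/\eta_j$ and $z:=(r_1-r_2)/(r_1+r_2)$. Then $\mu^2/\eta$ is proportional to $1\pm\alpha$ and $\eta$ is proportional to $1\pm w$, where
$$
\alpha:=\frac{a+z}{1+az},\qquad w:=\frac{a-z}{1-az}.
$$
From (2.3) we get $P=\alpha/a$ and $Q=2a/(yw)$. Since $P>1$ and $Q>0$, it follows that $0<z<a<1$. Moreover,

$$
Qy^2-4=\frac{2(1-a^2)\,[(2+a^2)z-a]}{a-z}.\tag{2.12}
$$

Since $y_+y_-=4/Q$, this is positive at outer states, negative at inner states, and zero at the fold.

Put $\gamma:=1+\alpha a$, so that $\gamma/y=1+\dfrac{az(1-a^2)}{y(1+az)}$. We claim that either hypothesis implies

$$
\gamma T/y\le3/4,\qquad \epsilon_u\le1/8.\tag{2.13}
$$

Under (H2) this follows from $\gamma/y\le1+a^2(1-a^2)/y^2\le9/8$. Under (H1), (2.5) gives $1/p_+-1/p_-=1/q_+-1/q_-$, and hence
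$$
\frac{p_+}{q_+}=\frac{1-1/P}{1-1/Q}=\frac{2az(1-az)}{(a+z)^2}\le\frac{1-az}{2}.
$$
Since $\epsilon_v\le1/2$ and $\gamma/y\le1+az$, the first bound in (2.13) follows. Since $G_+<1/q_+$, Lemma 2.1(iii) gives $\epsilon_u\le\frac12(p_+/q_+)^2\le1/8$.

**Step 2: reduction to a scalar function.** Eliminating the inhibitor from (2.4) shows that $\det\mathcal M$ is a positive constant times $\det\Phi_v\,\det N$, where
$$
N:=U-2I+2Z,\quad U:=\operatorname{diag}(\eta/\mu^2)\,\Phi_u\operatorname{diag}(\mu),\quad Z:=\operatorname{diag}(1/\eta)\,\Phi_v^{-1}\operatorname{diag}(\mu^2).
$$
The factor $\det\Phi_v$ has no zero in $\operatorname{Re}\lambda\ge0$. From now on we measure $\lambda$ in units of $p_+$. With $X_\pm:=\Phi_{u,\pm}/p_+$, $Y_\pm:=q_\pm/\Phi_{v,\pm}$ and $e_\pm:=1+\epsilon_{u,\pm}(\lambda)$, we have
$$
X_+=1+\lambda e_+,\quad X_-=P+\lambda e_-,\quad Y_\pm=1-\lambda T_\pm(\lambda),\quad T_\pm(\lambda):=\int\frac{s\,dm_\pm(s)}{1+\lambda s}.
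$$
Here $m_\pm$ are the rescaled measures of the inhibitor, and $T_-(0)\le T_+(0)=T$.

We use the columns and rows
$$
\mathbf c_1=1,\qquad \mathbf c_2=\mp\frac{1\mp a}{1\pm a},\qquad \mathbf l_1=\frac{(1\pm a)(1\pm\alpha)}{2\gamma},\qquad \mathbf l_2=\mp\frac{1-\alpha^2}{2\gamma}.
$$
Splitting vectors into their in-phase and anti-phase parts gives
$$
U\mathbf c_1=\frac{X_+\pm aX_-}{1\pm\alpha},\quad U\mathbf c_2=\frac{aX_+\mp X_-}{1\pm\alpha},\quad Z\mathbf c_1=\frac{Y_+\pm wY_-}{1\pm w},\quad Z\mathbf c_2=\mp\frac{(1-a^2)w}{2a}\,\frac{Y_-}{1\pm w}.
$$
With $\Delta:=1+a^2+2az=\gamma(1+az)$, define
$$
h:=\frac{\alpha-a}{\gamma}=\frac{z(1-a^2)}{\Delta},\qquad \psi:=\frac{(1-\alpha^2)w}{\gamma(1-w^2)}=\frac{(1-az)(a-z)}{(1+az)\Delta},
$$
$$
\kappa:=\mathbf l_1\cdot\frac{\pm w}{1\pm w}=\frac{(a-z)(a+2z+az^2)}{(1-z^2)\Delta}=\frac{a(a+z)}{\Delta}-\frac{2z^2(1-a^2)}{(1-z^2)\Delta}.
$$
In particular, $0<\kappa\le a(a+z)/\Delta<1$. Using $\mathbf l_1\mathbf c_1=1$, $\mathbf l_1\mathbf c_2=-h$ and $\mathbf l_2\mathbf c_1=0$, we obtain
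$$
(\mathbf l_iN\mathbf c_j)=\begin{pmatrix}N_1&N_2\\ \lambda N_3&\nu+\lambda N_4\end{pmatrix},
$$
where

$$
\begin{aligned}
N_1&=\lambda\,\frac{e_++a^2e_-}{\gamma}-1+2\left[(1-\kappa)Y_++\kappa Y_-\right],&
N_2&=2h+\frac{a(X_+-X_-)}{\gamma}-\frac{1-a^2}{a}\,\kappa Y_-,\\
N_3&=\frac{\alpha e_+-ae_-}{\gamma}-2\psi\,(T_+-T_-),&
N_4&=\frac{\alpha a\,e_++e_-}{\gamma}-\frac{1-a^2}{a}\,\psi T_-,
\end{aligned}\tag{2.14}
$$

and

$$
\nu=\frac{Py}{\gamma}-\frac{2(1-\alpha^2)y}{\gamma(1-a^2)}+\frac{1-a^2}{a}\psi=\frac{2(a+z)\,[(2+a^2)z-a]}{(1+az)\Delta}.\tag{2.15}
$$

**Step 3: counting the roots.** In Appendix B we show that (2.13) implies, for $\lambda=i\theta$ with $\theta\ge0$,

$$
\operatorname{Re}N_1+\operatorname{Im}N_1\ge\frac{11}{36},\qquad \operatorname{Re}N_4\ge\frac14,\qquad |N_2N_3|\le\frac{41}{192}\operatorname{Re}N_4.\tag{2.16}
$$

The first inequality keeps $\arg N_1$ in $(-\pi/4,3\pi/4)$. Since $N_1\sim\lambda y/\gamma$ at infinity, the argument principle shows that $N_1$ has no zero in $\operatorname{Re}\lambda\ge0$. The eigenvalues there are thus the zeros of
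$$
F(\lambda):=\nu+\lambda\left(N_4-\frac{N_2N_3}{N_1}\right),
$$
and $F\sim\lambda$ at infinity. On the imaginary axis,
$$
|N_1|\ge\frac{11}{36\sqrt2}>0.216>\frac{41}{192},
$$
so (2.16) gives $\operatorname{Im}F(i\theta)>0$ for $\theta>0$. By (2.12) and (2.15), $F(0)=\nu$ has the sign of $Qy^2-4$. Lemma 2.2 now proves the claims about asymmetric states.

At the symmetric state, $A=p_+$, $B=q_+$ and $C=2p_+q_+$. Since (2.13) gives $T<1$, Theorem 2.3 applies, with $\chi_-(0)=p_+q_+[2-(2-P)Q]$. ∎

#### 2.3.3 Application of the theory

**Thresholds in the binding rates.** By (2.9), a value $Q>1$ is attained exactly when $Q<\coth^2(\omega_vL/2)$, and then

$$
\beta_v=\frac{Q-1}{G_{v,+}-QG_{v,-}}.\tag{2.17}
$$

Setting $Q=Q_f$ or $Q=Q_p$ gives the fold $\rho_f$ or the pitchfork $\rho_p$ in closed form.

For $D_u=D_v=\sigma_u=\sigma_v=L=1$ and $\beta_u=0.1$, these formulas give $\rho_f\approx5.594$ and $\rho_p\approx13.097$, the values computed in [7]. Hypothesis (H1) holds, so the asymmetric pattern is stable for every $\rho>\rho_f$. The pitchfork changes direction at $\beta_u=1/(2G_+-3G_-)\approx0.340$.

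If instead $D_v=0.4$, where [7] reports $\rho_p>100$, then $\coth^2(\omega_vL/2)\approx2.305$ is less than $Q_p\approx2.389$. There is no pitchfork at any $\rho$. Nevertheless, for all $\rho>\rho_f\approx13.25$ we have $T<0.4$ and $\epsilon_u<0.02$. By (H2), stable patterns exist there, on a branch that never meets the symmetric one.

**Arbitrary diffusivities.** Fix any $D_u,D_v,\sigma_u,\sigma_v,L$ and $\beta_v$. As $\beta_u\to0$ we have $Q_*\to1$ and $T,\epsilon_u\to0$. Stable asymmetric patterns therefore exist for all large $\rho$, whatever the diffusivity ratio.

**The optimal binding rate ratio.** With common bulk parameters,
$$
\frac{Q-1}{P-1}=\frac{q_-}{p_-}=\rho\,\frac{1+\beta_uG_-}{1+\rho\beta_uG_-}\le\max(1,\rho).
$$
An asymmetric state requires $Q\ge Q_f$, that is, $(Q-1)/(P-1)\ge4P$. Hence **$\rho>4$ is necessary**, for all $L$ and $\beta_u$. Conversely, if $\rho>4$ and $\beta_u$ is small, then $Q>Q_*$ and (H2) both hold. The constant $4$ is therefore sharp.

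**Remark 2.5.** The bound on $L$ in (H1) cannot simply be dropped. Start from the first example above, and replace $(D,\sigma,L)$ by $(D/\delta,\delta\sigma,L/\delta)$. This leaves $K(0)$, and hence (2.3) and $\det\mathcal M(0)$, unchanged. As $\delta\to0$, however, $G(\lambda)\to0$ locally uniformly in $\operatorname{Re}\lambda>0$, so that
$$
\det\mathcal M\to\prod_{j=1}^2\left[(\lambda+\beta_u-2r_j)(\lambda+\beta_v)+2r_j^2\mu_j\right].
$$
At the outer state, $2r_1>2p_+>\beta_u$, and $r_1^2\mu_1$ is bounded uniformly in $\beta_v$. For large $\beta_v$, the first factor therefore has a positive root. By Hurwitz's theorem, the outer state is unstable for small $\delta$. It is stable at $\delta=1$ and never has a zero eigenvalue, so it loses stability through a complex pair.

## 3 A Ring or Network of Compartments

We now place $n\ge2$ GM compartments at distinct points $x_j$ of a compact connected metric graph. The bulk fields are continuous. In (2.1), $\partial$ becomes the sum of the derivatives along all edges leaving $x_j$, and this sum vanishes at every other vertex. A circle of length $nL$ with equally spaced compartments is the periodic model of [7]. Equations (2.2)–(2.4) and Lemma 2.1(iv) remain valid, and all entries of $G^u:=G_u(0)$ and $G^v:=G_v(0)$ are positive.

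### 3.1 Weak binding of both species

For a nonempty set $S$ of compartments and $j\notin S$, define

$$
\Theta_j(S):=\frac{\sum_{k\in S}G^u_{jk}}{\sum_{k\in S}G^v_{jk}}.\tag{3.1}
$$

We call $S$ *admissible* if $4\Theta_j(S)<\rho$ for all $j\notin S$. The set of all compartments is always admissible.

**Theorem 3.1.** *Fix the network, the bulk parameters, and a ratio $\rho>0$ different from $1$ and from all the numbers $4\Theta_j(S)$. For all sufficiently small $\beta_u$, the positive steady-states correspond one-to-one to the choices of an admissible set $S$ together with a sign for each $j\notin S$. They satisfy*
$$
\begin{aligned}
&\mu_j=\rho+O(\beta_u),&&\beta_u\eta_j=\rho+O(\beta_u),&&j\in S,\\
&\mu_j=O(\beta_u),&&\frac{\mu_j}{\beta_u\eta_j}=\frac12\left(1\pm\sqrt{1-4\Theta_j(S)/\rho}\right)+O(\beta_u),&&j\notin S.
\end{aligned}
$$
*If $\rho>1$, the index is the number of plus signs, and each admissible set carries exactly one stable state. If $\rho<1$, every state has positive index.*

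*Proof.* Write $\beta=\beta_u$, $\mu=\rho\hat\mu$ and $\eta=\rho\hat\eta/\beta$. With $\hat f_j:=\hat\mu_j^2/\hat\eta_j$ and $V:=\rho G^v\hat\mu^2$, system (2.3) becomes

$$
\hat\mu_j=\hat f_j+\beta(G^u\hat f)_j,\qquad \hat\eta_j=\hat\mu_j^2+\beta V_j.\tag{3.2}
$$

*A priori bounds.* Any positive solution has $\hat f_j<1$ and $\hat r_j:=\hat\mu_j/\hat\eta_j<1$. Hence $\hat\mu_j=\hat f_j+O(\beta)\le1+O(\beta)$. Where $\hat\mu_j$ is largest we have $V_j=O(\hat\mu_j^2)$, so that $\hat\mu_j>\hat f_j\ge1-O(\beta)$. Consequently, every $V_j$ lies between two positive constants.

Next, $\hat\mu_j(1-\hat f_j)=\beta\hat r_jV_j=O(\beta)$, and so $\hat\mu_j(1-\hat\mu_j)=O(\beta)$. Thus $\hat\mu_j=1+O(\beta)$ on a nonempty set $S$, and $\hat\mu_j=O(\beta)$ elsewhere. For $j\notin S$, we write $(\hat\mu_j,\hat\eta_j)=\beta(\tilde\mu_j,\tilde\eta_j)$. These new variables are bounded, and $\tilde\eta_j$ is bounded away from zero.

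*Existence and completeness.* In these variables, (3.2) is smooth up to $\beta=0$, where it reduces to
$$
\begin{aligned}
&\hat\mu_j=\hat\mu_j^2/\hat\eta_j,&&\hat\eta_j=\hat\mu_j^2,&&j\in S,\\
&\tilde\mu_j=\tilde\mu_j^2/\tilde\eta_j+\sum_{k\in S}G^u_{jk}\hat f_k,&&\tilde\eta_j=\rho\sum_{k\in S}G^v_{jk}\hat\mu_k^2,&&j\notin S.
\end{aligned}
$$
The solutions have $\hat\mu_j=\hat\eta_j=1$ on $S$, and $\hat r_j(1-\hat r_j)=\Theta_j(S)/\rho$ off $S$. Real solutions exist exactly when $S$ is admissible, and they are positive. The Jacobian is block triangular, with determinant $\prod_{j\notin S}(1-2\hat r_j)\ne0$. By the implicit function theorem, each solution continues uniquely to small $\beta>0$. By the a priori bounds and compactness, there are no other steady-states.

*Stability.* Put $\lambda=\beta\Lambda$. In (2.4), divide the first block row and the second block column by $\beta$. By Lemma 2.1(iv), after grouping the variables by compartment we obtain

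$$
\Lambda I+\bigoplus_{j=1}^n\begin{pmatrix}1-2\hat r_j&\hat r_j^2\\-2\rho\hat\mu_j&\rho\end{pmatrix}+O(\beta),\tag{3.3}
$$

uniformly in $\operatorname{Re}\Lambda\ge0$. At $\beta=0$, a block contributes the factor $\Lambda^2+(\rho-1)\Lambda+\rho$ to the determinant if $j\in S$. It contributes $(\Lambda+1-2\hat r_j)(\Lambda+\rho)$ if $j\notin S$. No root is on the imaginary axis, so Rouché's theorem gives the stated counts. ∎

With common bulk parameters, $\Theta_j(S)=1$ on every network. Since $\sum_{S\ne\emptyset}2^{n-|S|}=3^n-2^n$, we obtain the following.

**Corollary 3.2.** *Suppose that the bulk parameters are common, and fix $\rho$. For small $\beta_u$ there is exactly one positive steady-state if $\rho<4$. If $\rho>4$ there are exactly $3^n-2^n$, and exactly $2^n-1$ of them are stable, one for each nonempty set of active compartments.*

(The existence part of the proof did not use $\rho\ne1$.)

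A slower inhibitor can lower the threshold. If $(D_v,\sigma_v)=\delta(D_u,\sigma_u)$, then $G^v=G^u/\delta$ and $\Theta_j(S)=\delta$. For $\delta\le1/4$, all $2^n-1$ stable states are therefore present at weak binding for **every** $\rho>1$.

### 3.2 Weak binding of the activator only

In the regime of §3.1 with $\rho>1$, the symmetric state of the ring remains stable alongside the patterns. We finally consider fixed $\beta_v$, where it can be unstable. On the ring, the eigenvalues of $G(0)$ are (cf. [7])
$$
G_k=\frac{\sinh(\omega L)}{2D\omega\,[\cosh(\omega L)-\cos(2\pi k/n)]},\qquad k=0,\dots,n-1.
$$
Define $p_k,q_k$ from these as in (2.5). The factor of $\det\mathcal M$ for mode $k$ equals $2p_0q_0-(2p_0-p_k)q_k$ at $\lambda=0$, and it tends to $+\infty$ as $\lambda\to+\infty$. Since $p_k/p_0\to1$ as $\beta_u\to0$, the symmetric state is unstable for small $\beta_u$ whenever some $q_k>2q_0$. Stable patterns exist in this case too.

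**Proposition 3.3.** *Fix any network, any bulk parameters and any $\beta_v$. For small $\beta_u$ and each $i$, there is a stable steady-state with $\mu_j/\mu_i=O(\beta_u)$ for all $j\ne i$.*

*Proof.* Put $\mu=\hat\mu/\beta_u$, $\eta=\hat\eta/\beta_u^2$ and $H:=K_v(0)^{-1}$. Then (2.3) becomes $\hat\eta=H\hat\mu^2$ together with
$$
\hat\mu=(I+\beta_uG^u)\hat f,\qquad \hat f_j=\hat\mu_j^2/(H\hat\mu^2)_j .
$$
At $\beta_u=0$, this is solved by $\hat\mu_i=1/H_{ii}$ and $\hat\mu_j=0$ for $j\ne i$. The derivative of $\hat f$ vanishes there. The solution therefore continues to small $\beta_u>0$, where it is positive because $G^u$ is.

Put $\lambda=\beta_u\Lambda$ and $\hat R:=\operatorname{diag}(\hat\mu/\hat\eta)$. Eliminating the inhibitor from (2.4) and dividing by $\beta_u$ gives the matrix
$$
(\Lambda+1)I-2\hat R+2\hat R^2\,\Phi_v(\beta_u\Lambda)^{-1}\operatorname{diag}(\hat\mu)+O(\beta_u).
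$$
By Lemma 2.1(iv), any roots in $\operatorname{Re}\Lambda\ge0$ remain bounded as $\beta_u\to0$. On bounded sets the matrix tends to $(\Lambda+1)I$, so there are none. ∎

## 4 Discussion

We have shown that the steady-states of the two-compartment system are those of Turing's two-cell model, with the effective diffusivities (2.6). For GM kinetics, this reduces the bifurcation diagram to one quadratic equation. Under (H1) or (H2) we determined the stability of every asymmetric state, which proves the hysteresis scenario observed in [7] and gives its exact boundaries. The analysis also shows that stable patterns can exist without any symmetry-breaking bifurcation, and that the sharp binding rate ratio for common bulk parameters is $4$. At weak binding, the same constant holds on every network.

Several problems remain. Far from onset, our stability results are specific to GM kinetics. For the FitzHugh-Nagumo and Rauch-Millonas kinetics of [7], we have only the general results of §2.2. Conditions (H1) and (H2) are sufficient but not necessary, and it would be useful to locate the oscillatory instability of Remark 2.5 exactly. For $n\ge3$ we have not made the bound on $\beta_u$ explicit, and we do not know whether $\rho>4$ is necessary at all binding strengths. Finally, all our stability statements are local, and the global dynamics are open.

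## Appendix A. Properties of the bulk exchange

Let $\mathcal B$ be the positive self-adjoint operator on $L^2$ with quadratic form
$$
\int\left(D|\phi'|^2+\sigma|\phi|^2\right)dx+\beta\sum_j|\phi(x_j)|^2 .
$$
By the maximum principle, its heat kernel $\mathcal H_t$ is nonnegative and is bounded above by the kernel for $\beta=0$. The bulk response to $\xi e^{\lambda t}$ is $\beta(\lambda+\mathcal B)^{-1}\sum_j\xi_j\delta_{x_j}$. It follows that
$$
K_{ij}(\lambda)=\beta\delta_{ij}-\beta^2\int_0^\infty e^{-\lambda t}\mathcal H_t(x_i,x_j)\,dt,\qquad
E_{ij}(\lambda)=\beta^2\int_0^\infty e^{-\lambda t}\int_t^\infty\mathcal H_{t'}(x_i,x_j)\,dt'\,dt .
$$
This proves the first claim in (iv). It also gives $|E_{ij}(\lambda)|\le E_{ij}(0)$ and $|K_{12}(\lambda)|\le|K_{12}(0)|$. Part (ii) follows, since
$$
c_1\epsilon_+-c_2\epsilon_-=(c_1-c_2)E_{11}+(c_1+c_2)E_{12},\qquad \Phi_--\Phi_+=-2K_{12}.
$$

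For real $\xi$, let $W$ be the steady bulk response. The resolvent identity gives
$$
\xi^TE(\lambda)\xi=\langle W,(1+\lambda\mathcal B^{-1})^{-1}W\rangle,
$$
and the spectral theorem yields the first formula in (i). For $\xi=(1,1)^T/\sqrt2$,
$$
W=\Phi_+(0)G_+\,\frac{\cosh(\omega(x-L/2))}{\sqrt2\,\cosh(\omega L/2)}.
$$
Evaluating $\epsilon_+(0)=\|W\|^2$ and using $\Phi_+(0)G_+<1$ gives (iii).

Finally, let $\mathcal A$ be the positive definite self-adjoint operator on $L^2\times\mathbb C^n$ with form
$$
\int\left(D|\phi'|^2+\sigma|\phi|^2\right)dx+\beta\sum_j|\phi(x_j)-\xi_j|^2 .
$$
The matrix $\Phi(\lambda)^{-1}$ is the compartment block of $(\lambda+\mathcal A)^{-1}$. The spectral theorem gives the remaining claims in (i) and (iv). ∎

## Appendix B. Estimates on the imaginary axis

We prove (2.16), assuming (2.13). Let $\lambda=i\theta$ with $\theta\ge0$, and put $k:=z/a\in(0,1)$. Since $\gamma\ge y$, we have $T\le3/4$. Lemma 2.1(i) gives
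$$
\operatorname{Re}e_\pm\ge1,\qquad \operatorname{Re}(\lambda e_\pm)\ge0,\qquad |Y_\pm-\tfrac12|\le\tfrac12,\qquad |T_-(\lambda)|\le T_-(0).
$$

**The entry $N_1$.** The probability measure $m:=(1-\kappa)m_++\kappa m_-$ has mean at most $T$. By (2.14),
$$
N_1=\lambda\,\frac{e_++a^2e_-}{\gamma}+\int\frac{1-\lambda s}{1+\lambda s}\,dm(s).
$$
The first term has nonnegative real part. Its imaginary part is at least $\theta y/\gamma\ge\frac43\theta T\ge\frac43\int\theta s\,dm$. With $t=\theta s$, we obtain
$$
\operatorname{Re}N_1+\operatorname{Im}N_1\ge\int\left[\frac{1-2t-t^2}{1+t^2}+\frac{4t}{3}\right]dm=\int\left[\frac{(1-t)^2(1+t)}{1+t^2}+\frac t3\right]dm .
$$
For $t\le1$ the integrand is at least $(1-t)^2+t/3\ge11/36$. For $t\ge1$ it is at least $1/3$. This proves the first inequality in (2.16).

**The entry $N_2$.** By Lemma 2.1(ii), $a|X_+-X_-|/\gamma\le a(P-1)/\gamma=h$. Put $b:=(1-a^2)\kappa/a$, so that $0<b\le(1-a^2)(a+z)/\Delta$. Then
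$$
|2h-bY_-|\le|2h-b/2|+b/2=\max(2h,\,b-2h).
$$
It follows that

$$
|N_2|\le\max(3h,\,b-h)\le\max(3k,1)\,\frac{a(1-a^2)}{\Delta}.\tag{B.1}
$$

**The entries $N_3$ and $N_4$.** We have $\psi T\le\frac34(a-z)/\Delta\le\frac34a$. Hence

$$
\operatorname{Re}N_4\ge1-\frac{\psi T_-(0)}{a}\ge\frac14,\tag{B.2}
$$

which is the second inequality in (2.16). Next,
$$
T_+(\lambda)-T_-(\lambda)=\frac{Y_--Y_+}{\lambda}=Y_+Y_-\,\frac{p_+}{q_-}\left[Q\,(1+\epsilon_{v,+}(\lambda))-(1+\epsilon_{v,-}(\lambda))\right].
$$
By Lemma 2.1(ii) and $|Y_\pm|\le1$, its modulus is at most its value $T-T_-(0)$ at the origin. The same lemma gives $|\alpha e_+-ae_-|\le\alpha-a+\alpha/8$. Using $\alpha/\gamma=(a+z)/\Delta$, we find
$$
|N_3|\le\frac{z(1-a^2)+\frac18(a+z)+\frac32(a-z)}{\Delta}-2\psi T_-(0)=c_0-2\psi T_-(0),
$$
where
$$
c_0:=\frac a\Delta\left[\frac{13}{8}-\left(\frac38+a^2\right)k\right].
$$
Since $0<c_0\le2a$, (B.2) gives $|N_3|\le c_0\,(1-\psi T_-(0)/a)\le c_0\operatorname{Re}N_4$.

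**The product.** In view of (B.1), it remains to show that
$$
\Gamma:=\max(3k,1)\,R\left[\frac{13}{8}-\left(\frac38+a^2\right)k\right]\le\frac{41}{192},\qquad R:=\frac{a^2(1-a^2)}{\Delta^2}.
$$
Since $\Delta=(1-a^2)+2(1+k)a^2$, the arithmetic-geometric mean inequality gives $R\le1/(8(1+k))$. There are three cases.

1. If $k\le1/3$, then $\Gamma\le13/64=39/192$.

2. If $k\ge1/3$ and $a^2\ge1/9$, then
$$
\Gamma\le\frac{k(117-35k)}{192(1+k)}\le\frac{41}{192},
$$
because the middle expression increases on $[0,1]$.

3. If $k\ge1/3$ and $a^2\le1/9$, note that $R$ increases with $a^2$ up to $a^2=1/(3+2k)\ge1/5$. Its value at $a^2=1/9$ is $2/(5+k)^2$. Hence
$$
\Gamma\le\frac{3k(13-3k)}{4(5+k)^2}\le\frac{40}{192},
$$
again because the middle expression increases on $[0,1]$.

This completes the proof of (2.16). ∎
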